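\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\pAss}{p\widetilde{\mathcal{A}ss}{}}
\newcommand{\tAss}{t\mathcal{A}ss}
\newcommand{\ac}{\text{\rm !`}}

\begin{document}

\title[Poincar\'e series and gaps]{The Poincar\'e series and the gap of the
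mock partially associative operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $n$, the dimensions of all components of the operad of
mock partially associative $n$-ary algebras in characteristic zero, and prove
the conjecture of Markl and Remm that its minimal model has a gap of length
$n-1$. We count the generators that come right after the gap, and show that the
Ginzburg--Kapranov functional equation fails for every $n$. Over an arbitrary
field, we prove that this operad is Koszul precisely in characteristic two.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Summary of results}

The minimal model of a Koszul operad $\cP$ can be read off from its Koszul dual
cooperad $\cP^{\ac}$, and so can its Poincar\'e series, thanks to the equation
\[
g_{\cP}(g_{\cP^{\ac}}(t))=t
\]
of Ginzburg and Kapranov \cite{GiKa}. Without Koszulness, both can be hard to
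find, even for one generator and one relation. A basic example is the operad
$\pAss^n_0$ of mock partially associative $n$-ary algebras, presented by an
$n$-ary operation $\mu$ of degree $0$ and the relation
\begin{equation}\label{eq:rel}
\mu\circ_1\mu+\mu\circ_2\mu+\dots+\mu\circ_n\mu=0 .
\end{equation}
In characteristic zero, its Koszul dual has Poincar\'e series $t-t^n+t^{2n-1}$.

Markl and Remm \cite{MaRe1,MaRe2} showed that $\pAss^n_0$ is not Koszul for
$n\le7$. Computations for small $n$ led them to a sharper prediction
\cite[Conjecture~B]{MaRe2}: for every $n$, the minimal model has a gap of length
$n-1$. Dotsenko, Markl and Remm \cite{DMR} then proved non-Koszulness for all $n$
in characteristic zero, by exhibiting a homology class of degree $1$ and weight
$n+2$ in the cobar construction of the Koszul dual. Their paper leaves four
questions open: what the dimensions of the components are, whether the
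Ginzburg--Kapranov equation holds, whether $n+2$ is the first weight carrying
homology of positive degree, and whether the assumption on the characteristic can
be weakened. Apart from the elementary case $n=2$, the dimensions were, to our
knowledge, known only for $n=3$, where a Gr\"obner basis was found by Bagherzadeh
and Bremner and, independently, by Dotsenko; see \cite{BaBr} and the references
there.

We answer these four questions and prove the gap conjecture. First, we show that
in characteristic zero the Poincar\'e series of $\pAss^n_0$ is given by an
explicit finite system of algebraic equations (Theorem~\ref{th:series}). Second,
we show that the minimal model has no generators of weights $3,\dots,n+1$, and has
exactly
\begin{equation}\label{eq:dn}
d_n=\sum_{i=0}^{n-1}\binom{n-1}{i}\binom{n+i}{i}
\end{equation}
generators of weight $n+2$ (Theorem~\ref{th:gap}). The same number is the leading
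coefficient of the error in the Ginzburg--Kapranov equation. In odd characteristic
$p$ the gap has length $\min(n-1,p-2)$, and the operad is Koszul only in
characteristic two. We also compute the whole homology of the cobar construction
studied in \cite{DMR}. This gives the number of generators, in each weight and
degree, of the minimal models of the anti-associative operad and of the totally
associative operads with an odd generator (Corollary~\ref{cor:dual}). Finally, we
extend the positivity theorem of \cite{DMR} from $n=8$ to all $n\ge8$
(Theorem~\ref{th:positive}). None of the proofs uses a computer.

The main idea is to read \eqref{eq:rel} as saying that a certain even derivation of
a free associative algebra squares to zero on the generators. The kernel of this
derivation is again free, and the problem turns into one about words.

Two things are not determined here: the Poincar\'e series in odd characteristic
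$p\le n$ beyond weight $p+1$, and, for $n\ge3$, the numbers of generators of the
minimal model of $\pAss^n_0$ in weights above $n+2$, where our results give only
their Euler characteristics.

\subsection*{Plan of the paper}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:series} computes the
Poincar\'e series. Section~\ref{sec:gap} deals with the cobar construction and the
gap conjecture, and Section~\ref{sec:positive} with positivity.

\section{Minimal models, gaps and syzygies}\label{sec:prelim}

We work over an arbitrary field $\bfk$ of characteristic $p$, with the convention
that \emph{$p=\infty$ in characteristic zero}. We fix $n\ge2$ and write
\[
m=n-1,\qquad \cP=\pAss^n_0 .
\]
Operads and collections are nonsymmetric and vanish in arity zero; our general
reference is \cite{LoVa}. We write $\cI$ for the unit collection, $\cT(\cX)$ for
the free operad on $\cX$, and $s\cX$ for the shift of $\cX$ by one homological
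degree. The two products of collections that we use are
\[
(\cX\otimes\cY)(N)=\bigoplus_{i+j=N}\cX(i)\otimes\cY(j),\qquad
\cX\circ\cY=\bigoplus_k\cX(k)\otimes\cY^{\otimes k}.
\]
The operad $\cP$ is graded by weight, the number of occurrences of $\mu$. Its
component $\cP^{(r)}$ of weight $r$ is $\cP(rm+1)$, so its Poincar\'e series is
\[
g_\cP(t)=t\,y(t^m),\qquad\text{where}\quad y=y(q)=\sum_{r\ge0}\dim\cP^{(r)}q^r .
\]

\subsection{Minimal models and gaps}

We recall some standard facts \cite{Ma}, \cite[Ch.~6--7]{LoVa}; for nonsymmetric
operads they hold over any field. The minimal model $(\cT(\cE),\partial)\to\cP$
is built weight by weight. The generators of weights $1$ and $2$ give the dg operad
\[
\Omega=(\cT(\mu,\xi),\partial),\qquad \partial\mu=0,\qquad
\partial\xi=\sum_{i=1}^n\mu\circ_i\mu ,
\]
where $\xi$ has arity $2n-1$, weight $2$ and degree $1$, and $H_0(\Omega)=\cP$.
For $r\ge3$, if $\cM$ is the part of the model generated in weights less than $r$,
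then $\cE^{(r)}\cong sH_{>0}(\cM)^{(r)}$. The collection $s\cE$ is isomorphic to
the reduced homology of the bar construction of $\cP$, and $\cP$ is Koszul if and
only if every $\cE^{(r)}$ is concentrated in degree $r-1$.

In characteristic zero, $\cP^{\ac}$ is one-dimensional in weights $0,1,2$ and zero
in higher weights \cite{MaRe1}. In that case $\Omega$ is the cobar construction of
$\cP^{\ac}$, and $g_{\cP^{\ac}}(t)=t-t^n+t^{2n-1}$.

Following \cite{MaRe2}, a \emph{gap of length $d$} is a string of $d$ consecutive
weights in which $\cE$ vanishes, immediately preceded and followed by weights in
which it does not. Conjecture~B of \cite{MaRe2} is stated for operads obtained from
$\cP$ by operadic suspension, an even shift of the degree of $\mu$, and
symmetrisation. None of these changes the weights in which generators occur.

\subsection{The syzygies of the defining relation}

For a left $\cT(\mu)$-module $\cM$, put
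\[
L_\cM=\sum_{i=1}^n \mathrm{id}^{\otimes(i-1)}\otimes\mu\otimes
\mathrm{id}^{\otimes(n-i)}\colon\ \cM^{\otimes(2n-1)}\longrightarrow\cM^{\otimes n}.
\]

\begin{lemma}\label{lm:exact}
The sequence
$\cP^{\otimes(2n-1)}\xrightarrow{L_\cP}\cP^{\otimes n}\xrightarrow{\mu}\cP\to\cI\to0$
is exact.
\end{lemma}

\begin{proof}
Removing the root identifies the positive weight part of $\cT(\mu)$ with
$\cT(\mu)^{\otimes n}$. The ideal of relations is spanned by the trees in which
\eqref{eq:rel} is inserted either within one of the $n$ branches or at the root.
The quotient by the former is $\cP^{\otimes n}$, and in this quotient the latter
span the image of $L_\cP$.
\end{proof}

Let $K(q)$ be the generating series of dimensions of $\ker L_\cP$, graded by the
sum of the weights of the $2n-1$ tensor factors. By Lemma~\ref{lm:exact},
\begin{equation}\label{eq:K}
y-qy^n+q^2y^{2n-1}=1+q^2K(q).
\end{equation}

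\section{The Poincar\'e series of the mock partially associative operad is
algebraic}\label{sec:series}

\begin{theorem}\label{th:series}
Put $z_0=z_1=1$. The system
\begin{equation}\label{eq:system}
z_k^2=\sum_{j=1}^k h_j\,z_{k-j}^2,\qquad
z_{k+1}=z_k+q\sum_{j=1}^k h_j\,z_{k-j}\,z_{n-j}\qquad(1\le k\le n-1)
\end{equation}
has a unique solution $z_2,\dots,z_n,h_1,\dots,h_{n-1}\in\mathbb Z[[q]]$. If the
characteristic of $\bfk$ is zero or greater than $n$, then
\[
\sum_{r\ge0}\dim\pAss^n_0\big(r(n-1)+1\big)\,q^r=1+qz_n ,
\]
and this series is algebraic over $\mathbb Q(q)$.
\end{theorem}

The series $z_k$ will count the constants of a derivation of a tensor algebra. We
first show that the constants form a free algebra. From its monomials we then build
a basis of the whole tensor algebra, and counting that basis yields
\eqref{eq:system}. Until the proof of the theorem itself, $p$ is arbitrary.

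\subsection{A derivation and its constants}

Let $C=\bigoplus_r(\cP^{(r)})^*=\bfk x\oplus C_+$, where $x$ spans the part of
weight $0$ and $C_+$ is the part of positive weight. The tensor algebra
$R=\bigoplus_{k\ge0}R_k$, where $R_k=C^{\otimes k}$, is bigraded by the
\emph{length} $k$ and the total weight $r$. Its components $R_{k,r}$ are
finite-dimensional. We write $|f|$ for the length of a homogeneous element $f$.

The transpose $C\to C^{\otimes n}$ of $\mu$ extends to a derivation $\delta$ of
$R$, with no signs in the Leibniz rule. It maps $R_{k,r}$ to $R_{k+m,r-1}$, and its
restriction to $R_n$ is the transpose of $L_\cP$. Let $Z=\ker\delta$, a bigraded
subalgebra of $R$, and let $Z_k=Z\cap R_k$. The dual of Lemma~\ref{lm:exact} says
that
\begin{equation}\label{eq:iso}
\delta x=0,\qquad\text{and}\qquad \delta\colon C_+\to Z_n\ \text{ is an isomorphism.}
\end{equation}
From now on, $z_k=z_k(q)$ denotes the generating series of $Z_k$ by weight. Thus
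\begin{equation}\label{eq:yz}
z_0=z_1=1,\qquad y=1+qz_n .
\end{equation}

The next lemma is of a well-known kind, going back to Lane, Kharchenko \cite{Kh}
and Jooste \cite{Jo}. We include the usual argument, which works in every
characteristic.

\begin{lemma}\label{lm:free}
The algebra $Z$ is freely generated by a set of bihomogeneous elements.
\end{lemma}

\begin{proof}
Let $Z_+$ be the part of $Z$ of positive length, and choose a bihomogeneous set
$\mathsf G\subset Z_+$ lifting a basis of $Z_+/Z_+^2$. It generates $Z$. To see that
it does so freely, it suffices, by induction on length, to show that $\mathsf G$ is
right linearly independent over $R$.

Otherwise, take a relation $g_1f_1+\dots+g_lf_l=0$ with distinct $g_i\in\mathsf G$,
nonzero $f_i\in R$, and $l$ as small as possible. We may assume that it is
homogeneous for length and that $g_l$ is the longest of the $g_i$. Apply to the last
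$|f_l|$ tensor factors a linear form taking the value $1$ on $f_l$. This gives
$g_l+\sum_{i<l}g_if_i'=0$ with $f_i'\in R$. Hence $\sum_{i<l}g_i\,\delta f_i'=0$,
and all $f_i'$ lie in $Z$ by the choice of $l$. Reducing modulo $Z_+^2$, we get a
linear dependence between the classes of the $g_i$, a contradiction.
\end{proof}

\noindent\textbf{Terminology.}
Fix such a set of free generators, containing $x$. Its elements are \emph{letters},
and their products, including the empty one, are \emph{words}. The words form a
basis of $Z$. Length always means length in $R$, so a letter may be long. The
\emph{cuts} of a word $w=g_1\cdots g_l$ are the integers
\[
0,\ |g_1|,\ |g_1g_2|,\ \dots,\ |w|,
\]
and the other integers between $0$ and $|w|$ are its \emph{holes}. If both $i$ and
$i+n$ are cuts, the subword between them is called the \emph{block at $i$}. The
\emph{rank} of $w$ is the largest number of pairwise non-overlapping blocks in it;
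two blocks that only share an endpoint do not overlap. A word is \emph{simple} if it
has exactly one block and that block is a suffix. It is a \emph{link} if it has
exactly two blocks, one a prefix and the other a suffix.

\subsection{A basis of the tensor algebra}

For a word $b$ of length $n$, let $\tilde b\in C_+$ be the element with
$\delta\tilde b=b$. By \eqref{eq:iso}, these elements form a basis of $C_+$. If
$w=u_0b_1u_1\cdots b_ju_j$, where the $u_i$ are words and the $b_i$ are words of
length $n$, we call
\[
u_0\tilde b_1u_1\cdots\tilde b_ju_j\in R
\]
a \emph{$j$-lift} of $w$. A word has a $j$-lift exactly when its rank is at least
$j$. In that case we denote by $w^{[j]}$ the $j$-lift for which $b_1,b_2,\dots,b_j$
are chosen, in turn, as far to the left as possible. If $w$ has weight $a$, then all
its $j$-lifts have length $|w|-jm\ge j$ and weight $a+j\ge j$.

Let $F_j\subset R$ be the span of all $i$-lifts of all words with $i\le j$, and let
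$F_{-1}=0$. The following statement is the key to the paper.

\begin{proposition}\label{prop:basis}
The elements $w^{[i]}$ with $i\le j$ span $F_j$, and $R=\bigcup_jF_j$. For $j\ge1$,
\begin{equation}\label{eq:delta}
\delta w^{[j]}\equiv j\,w^{[j-1]}\pmod{F_{j-2}} .
\end{equation}
If $\min(k,r)<p$, the elements $w^{[j]}$ of length $k$ and weight $r$ form a basis of
$R_{k,r}$.
\end{proposition}

\begin{proof}
Every monomial in $x$ and the $\tilde b$ is a lift, so $R=\bigcup_jF_j$.

We claim that all $j$-lifts of a word $w$ are congruent modulo $F_{j-1}$. Suppose
first that two of them differ only in the choice of the $i$-th block. The part of
$w$ between $b_{i-1}$ and $b_{i+1}$ (or the corresponding end of $w$, if $i=1$ or
$i=j$) then has two factorisations $u_{i-1}b_iu_i=u_{i-1}'b_i'u_i'$. The element
\[
u_{i-1}\tilde b_iu_i-u_{i-1}'\tilde b_i'u_i'
\]
is killed by $\delta$, so it is a linear combination of words. Therefore the
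difference of the two lifts is a linear combination of $(j-1)$-lifts. An arbitrary
$j$-lift is turned into $w^{[j]}$ by $j$ such changes: move the first block as far to
the left as possible, then the second, and so on. This proves the claim, and with it
the spanning statement.

By the Leibniz rule, $\delta$ sends a $j$-lift of $w$ to a sum of $j$ terms, each a
$(j-1)$-lift of $w$. This gives \eqref{eq:delta}, and also
\[
\delta^jw^{[j]}=j!\,w,\qquad \delta^jF_{j-1}=0 .
\]
Suppose that there is a nontrivial linear relation between the elements $w^{[i]}$ in
$R_{k,r}$, and let $j$ be the largest index occurring in it. Then
$j\le\min(k,r)<p$, so applying $\delta^j$ gives a nontrivial relation between
distinct words, which is impossible.
\end{proof}

Let $G$, $W$ and $\Lambda$ in $\mathbb Z[[q,v]]$ be the generating series of letters,
simple words and links, with $q$ recording weight and $v$ recording length. We write
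$G_k$, $W_k$, $\Lambda_k$ for their coefficients of $v^k$. By Lemma~\ref{lm:free},
\begin{equation}\label{eq:zG}
z:=\sum_{k\ge0}z_kv^k=\frac1{1-G}.
\end{equation}

\begin{proposition}\label{prop:links}
The following identities hold in characteristic zero, and they hold modulo $(qv)^p$
if $p$ is finite:
\begin{align}
(1-vy)\,z&=1-qv^{-m}W,\label{eq:W}\\
G&=v+qv^{-m}\Lambda .\label{eq:G}
\end{align}
\end{proposition}

\begin{proof}
Choosing blocks as far to the left as possible, we write a word of rank at least $j$
uniquely as a product of $j$ simple words and one arbitrary word. So for fixed $j$
the elements $w^{[j]}$ are counted by $(qv^{-m}W)^jz$. Note that $qv^{-m}W$ is a
power series divisible by $qv$. The series of $R$ is $1/(1-vy)$, and
Proposition~\ref{prop:basis} shows that
\[
\frac1{1-vy}\qquad\text{and}\qquad\frac{z}{1-qv^{-m}W}
\]
have the same coefficient of $v^kq^r$ whenever $\min(k,r)<p$. This proves
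\eqref{eq:W}.

Putting a letter in front of a simple word creates at most one new block, the one at
$0$. The result is thus either a simple word of length greater than $n$ or a link,
and each word of these two kinds is obtained exactly once. All words of length $n$
are simple, so
\[
GW=W-z_nv^n+\Lambda .
\]
Multiplying \eqref{eq:W} by $1-G$ and using \eqref{eq:yz}, we find
\[
G=vy-qv^{-m}(1-G)W=v+qvz_n-qv^{-m}(z_nv^n-\Lambda)=v+qv^{-m}\Lambda .\qedhere
\]
\end{proof}

Equation \eqref{eq:G} describes the letters of a given weight through words of
smaller weight. For locally nilpotent derivations of the free algebra of rank two,
recursive descriptions of free generators of the constants were given by Drensky and
Gupta \cite{DrGu} and by Drensky and Makar-Limanov \cite{DrML}.

\begin{proof}[Proof of Theorem~\ref{th:series}]
Let $h_j$ be the generating series, by total weight, of ordered pairs of words of
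length $j$ with no common cut other than $0$ and $j$. Splitting an arbitrary pair of
words of length $k$ at their first positive common cut gives the first equation in
\eqref{eq:system}.

Let $1\le j\le n-1$. A word of length $n+j$ with blocks at $0$ and at $j$ is a
product $uu'u''$ of words of lengths $j$, $n-j$, $j$. It has a block at $i$, where
$0<i<j$, exactly when $i$ is a common cut of $u$ and $u''$. Hence
$\Lambda_{n+j}=h_jz_{n-j}$. As $j+1\le n<p$, equation \eqref{eq:G} gives
\[
G_1=1,\qquad G_{j+1}=q\,h_jz_{n-j}\quad(1\le j\le n-1).
\]
By \eqref{eq:zG} we have $z_{k+1}=\sum_{j=0}^kG_{j+1}z_{k-j}$, which is the second
equation in \eqref{eq:system}. The formula for the dimensions is \eqref{eq:yz}.

The first equations express the $h_j$ as integer polynomials in the $z_k$. The
remaining ones then take the form $z_k=1+q\,\Phi_k(z_2,\dots,z_n)$, for
$2\le k\le n$, with integer polynomials $\Phi_k$. Such a system has a unique solution
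in power series. Its Jacobian determinant at that solution is $1$ modulo $q$, so
every $\mathbb Q(q)$-linear derivation of the field $\mathbb Q(q,z_2,\dots,z_n)$
vanishes. This field is therefore algebraic over $\mathbb Q(q)$.
\end{proof}

\begin{example}
For $n=2$ we get $z_2=1+q$ and $y=1+q+q^2$. For $n=3$ we get $z_2=1/(1-q)$ and
$z_3=z_2+q(z_2+z_2^2-1)$, so $y=(1-q)^{-2}-q-q^2$. For $n=4$ the system reduces to
\[
z_2=1+qz_3,\qquad z_3=z_2+q(z_3+z_2^3-z_2),\qquad
z_4=z_3+q(z_3^2+z_2z_3+z_2^3-2z_2^2-z_2+1).
\]
The first dimensions are
\begin{align*}
n=4:&\qquad 1,\ 1,\ 3,\ 11,\ 42,\ 153,\ 565,\ 2116,\ \dots\\
n=5:&\qquad 1,\ 1,\ 4,\ 21,\ 123,\ 759,\ 4797,\ \dots
\end{align*}
These agree with the values found by computer in \cite[Sec.~3]{MaRe2}, which stop at
$565$ and $759$.
\end{example}

\section{The minimal model has a gap of length $n-1$}\label{sec:gap}

Recall the numbers $d_n$ from \eqref{eq:dn}.

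\begin{theorem}\label{th:gap}
Let $n\ge2$, and let $(\cT(\cE),\partial)$ be the minimal model of $\pAss^n_0$.
\begin{itemize}
\item[\textnormal{(i)}] If the characteristic is zero or greater than $n$, then
$\cE^{(r)}=0$ for $3\le r\le n+1$, while $\cE^{(n+2)}$ has dimension $d_n$ and is
concentrated in degree $2$.
\item[\textnormal{(ii)}] If the characteristic is a prime $p\le n$, then
$\cE^{(r)}=0$ for $3\le r\le p$, while $\cE^{(p+1)}$ has dimension $1$ and is
concentrated in degree $2$.
\item[\textnormal{(iii)}] The operad $\pAss^n_0$ is Koszul if and only if the
characteristic is $2$.
\end{itemize}
\end{theorem}

We first express the homology of $\Omega$ through $\ker L_\cP$. This reduces the
theorem to finding the lowest term of $K(q)$, which we do by counting holes in words.

\subsection{The homology of the cobar construction}

Let $\cK=s\ker L_\cP$, a collection concentrated in degree $1$. An element of
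$\cP^{\otimes(2n-1)}$ whose factors have total weight $r$ has arity $(r+2)m+1$, so we
give it weight $r+2$ in $\cK$. The dimensions of $\cK$ are then counted by $q^2K(q)$.

The next statement is an operadic relative of Golod's theorem \cite{Go} that the
homology of the Shafarevich complex of a free algebra is generated in degrees zero and
one.

\begin{proposition}\label{prop:homology}
Over any field, there is an isomorphism of graded collections
$H(\Omega)\cong\cP\circ\cT(\cK)$.
\end{proposition}

\begin{proof}
The collection $\cH=H(\Omega)$ is a left module over $H_0(\Omega)=\cP$. Sorting trees
by the label of the root, we identify the positive weight part of $\Omega$ with the
mapping cone of $L_\Omega\colon\Omega^{\otimes(2n-1)}\to\Omega^{\otimes n}$. The long
exact sequence and the K\"unneth formula give an exact sequence
\[
0\to\operatorname{coker}L_\cH\xrightarrow{\ \mu\ }\cH\to\cI\oplus s\ker L_\cH\to0 .
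\]
Choose a graded complement $\cX$ to the image of $\mu$, so that
\[
\cH=\cX\oplus\operatorname{coker}L_\cH,\qquad \cX\cong\cI\oplus s\ker L_\cH .
\]
Let $\cF=\cP\circ\cX$, and let $\varphi\colon\cF\to\cH$ be the morphism of left modules
extending the inclusion of $\cX$. The functor $-\circ\cX$ is exact and commutes with
$\otimes$. Applying it to Lemma~\ref{lm:exact}, we get
\[
\cF=\cX\oplus\operatorname{coker}L_\cF,\qquad \ker L_\cF=(\ker L_\cP)\circ\cX .
\]
If $\varphi$ is bijective in arities less than $N$, then $\varphi^{\otimes n}$ and
$\varphi^{\otimes(2n-1)}$ are bijective in arity $N$. Hence so is the induced map of
cokernels, and so is $\varphi$. By induction, $\varphi$ is an isomorphism. It follows
that $\cX\cong\cI\oplus\cK\circ\cX$. This recursion determines $\cX$ arity by arity,
and it is also satisfied by $\cT(\cK)$.
\end{proof}

\subsection{There are no syzygies of small weight}

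\begin{lemma}\label{lm:holes}
Let $a\le n$ and $a<p$. Then a letter of weight $a$ has length at most $a+1$, and a
word of weight $a$ has at most $a$ holes.
\end{lemma}

\begin{proof}
A letter of length $l$ contributes $l-1$ holes. So the claim about words follows from
the claim about letters of weights up to $a$, which we prove by induction. The only
letter of weight $0$ is $x$. Suppose that some letter of weight $a\ge1$ has length
$j+1$ with $j>a$. By \eqref{eq:G}, there is a link of length $n+j$ and weight $a-1$.
It has no block at $1,\dots,a$, so each of the pairs $\{i,i+n\}$ with $1\le i\le a$
contains a hole. These pairs are disjoint because $a\le n$. Thus a word of weight
$a-1$ has at least $a$ holes, contrary to the induction hypothesis.
\end{proof}

\begin{lemma}\label{lm:onto}
Let $r<p$. Assume that either $r<n\le k$, or $r=n$ and $k$ is sufficiently large. Then
the cokernel of $\delta\colon R_{k,r+1}\to R_{k+m,r}$ is zero if $r<p-1$, and
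one-dimensional if $r=p-1$.
\end{lemma}

\begin{proof}
Let $w^{[j]}$ be one of the basis elements of $R_{k+m,r}$ given by
Proposition~\ref{prop:basis}. The word $w$ has weight $a=r-j$ and length
\[
k+(j+1)m=(j+1)n+(k-1-j),
\]
and it has at most $a$ holes by Lemma~\ref{lm:holes}. We claim that its rank is at
least $j+1$.

If $r<n\le k$, then $|w|\ge(j+1)n+a$, and the $a+1$ residues $0,1,\dots,a$ modulo $n$
are distinct. One of them, say $i$, is not the residue of any hole. Then
$i,i+n,\dots,i+(j+1)n$ are all cuts, which proves the claim. If $r=n$, then $w$ has at
most $n$ holes and length at least $k$. For large $k$ it therefore has $(n+1)n+1$
consecutive cuts, and its rank is at least $n+1\ge j+1$.

Thus $w^{[j+1]}\in R_{k,r+1}$ is defined, and
$\delta w^{[j+1]}\equiv(j+1)w^{[j]}$ modulo $F_{j-1}$. By induction on $j$, the image
of $\delta$ contains $F_j\cap R_{k+m,r}$ for all $j<p-1$. If $r<p-1$, this gives
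surjectivity, since $R_{k+m,r}\subset F_r$.

If $r=p-1$, then $R_{k,r+1}\subset F_p$, and $\delta F_p\subset F_{p-2}$ by
\eqref{eq:delta}. So the image is exactly $F_{p-2}\cap R_{k+m,r}$. This subspace has
codimension one: there is a single basis element $w^{[j]}$ with $j=r$, namely the one
for which $w$ is a power of $x$.
\end{proof}

\subsection{Counting the first syzygies}

\begin{proposition}\label{prop:lowest}
If $p\le n$, then $K(q)=q^{p-1}+O(q^p)$. If $p>n$, then $K(q)=d_nq^n+O(q^{n+1})$.
\end{proposition}

\begin{proof}
Let $K_k(q)$ be the generating series of the cokernel of $\delta\colon R_k\to R_{k+m}$,
graded by the weight in $R_{k+m}$. By duality $K=K_n$, so the first assertion is a case
of Lemma~\ref{lm:onto}. For $p>n$, Theorem~\ref{th:series} and \eqref{eq:K} show that
$K$ is the same as in characteristic zero. So we assume from now on that $p=\infty$.

\smallskip\noindent\emph{Step 1: reduction to words without blocks.}
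Counting dimensions gives $z_k=y^k-qy^{k+m}+qK_k$, while \eqref{eq:W} gives
$z_{k+1}-yz_k=-qW_{k+n}$. Together they yield
\[
yK_k=K_{k+1}+W_{k+n}.
\]
By Lemma~\ref{lm:onto}, the series $K_k$ is divisible by $q^n$ for all $k\ge n$, and by
$q^{n+1}$ for large $k$. Taking the coefficients of $q^n$ and summing over $k\ge n$, we
obtain
\[
[q^n]K=\sum_{l\ge2n}[q^n]W_l .
\]
A simple word of weight $n$ and length at least $2n$ has no block at $0,\dots,n-1$. By
Lemma~\ref{lm:holes}, it has exactly one hole in each pair $\{i,i+n\}$ with
$0\le i\le n-1$, and no other holes. In particular, $n$ is a hole and $2n$ is a cut. So
the word is $ux^e$, where $u$ has length $2n$, weight $n$ and no blocks. Conversely,
for each such $u$ exactly one of the words $ux^e$ is simple, namely the shortest one
that has a block. Hence $[q^n]K$ is the number of words of length $2n$ and weight $n$
without blocks.

\smallskip\noindent\emph{Step 2: the longest letters.}
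For $1\le a\le n$, let $\gamma_a$ be the number of letters of weight $a$ and length
$a+1$, and put $\Gamma=\sum_{a=1}^n\gamma_a\tau^a$. By Lemma~\ref{lm:holes}, a word of
weight $a\le n$ with exactly $a$ holes consists of such letters and of copies of $x$.
If its length and its set of holes are prescribed, the number of possible words is
therefore $\prod_J\gamma_{|J|}$, where $J$ runs over the maximal intervals of
consecutive holes.

By \eqref{eq:G}, $\gamma_a$ is the number of links of length $n+a$ and weight $a-1$.
These are precisely the words of that length and weight having one hole in each pair
$\{i,i+n\}$ with $1\le i\le a-1$, and no other holes. Call the index $i$ \emph{low} if
the hole is $i$, and \emph{high} if it is $i+n$. Since $n$ is a cut, the maximal
intervals of holes correspond to the maximal runs in the resulting sequence of $a-1$
lows and highs. A nonempty sequence is determined by its first entry and the lengths of
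its runs, so
\begin{equation}\label{eq:Gamma}
\Gamma\equiv\tau\Big(1+\frac{2\Gamma}{1-\Gamma}\Big)
=\tau\,\frac{1+\Gamma}{1-\Gamma}\pmod{\tau^{n+1}} .
\end{equation}

\smallskip\noindent\emph{Step 3: the count.}
In the same way, the sets of holes of the words $u$ from Step~1 correspond to the
sequences of lows and highs indexed by $0,\dots,n-1$ that begin with a high. If the
number of runs is odd, then $n-1$ is a cut, and the maximal intervals of holes
correspond to the runs. These sequences contribute $[\tau^n]\,\Gamma/(1-\Gamma^2)$. If
the number of runs is even, the last run gives holes ending at $n-1$ and the first gives
holes starting at $n$, so these two runs merge into one interval. A merged interval of
size $a$ arises in $a-1$ ways, so these sequences contribute
$[\tau^n]\,(\tau\Gamma'-\Gamma)/(1-\Gamma^2)$. Altogether,
\[
[q^n]K=[\tau^n]\frac{\tau\,\Gamma'}{1-\Gamma^2}.
\]
This coefficient depends only on $\Gamma$ modulo $\tau^{n+1}$. By \eqref{eq:Gamma}, we
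may replace $\Gamma$ by the series $\eta(\tau)$ without constant term defined by
$\tau=\eta(1-\eta)/(1+\eta)$. Changing the variable in the formal residue, we get
\[
[q^n]K=\operatorname*{Res}_{\eta=0}\frac{d\eta}{\tau^n(1-\eta^2)}
=[\eta^{n-1}]\frac{(1+\eta)^{n-1}}{(1-\eta)^{n+1}}
=\sum_{i=0}^{n-1}\binom{n-1}{i}\binom{n+i}{i}=d_n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gap}]
Put $r_0=\min(n+2,p+1)$. By Proposition~\ref{prop:lowest}, the collection $\cK$
vanishes in weights less than $r_0$, and $\cK^{(r_0)}$ has dimension $d_n$ if $p>n$ and
dimension $1$ if $p\le n$. By Proposition~\ref{prop:homology}, $H_{>0}(\Omega)$ vanishes
in weights less than $r_0$, and in weight $r_0$ it is $\cK^{(r_0)}$, which sits in
degree $1$. So the construction of the minimal model adds no generators to $\Omega$ in
weights $3,\dots,r_0-1$, and $\cE^{(r_0)}\cong s\cK^{(r_0)}$. This proves (i) and (ii).

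If $p\ne2$, then $r_0\ge4$, and a generator of weight $r_0$ and degree $2\ne r_0-1$
rules out Koszulness. If $p=2$, all signs disappear, and the Koszul dual operad of $\cP$
is, up to regrading, the totally associative operad with relations
$\mu\circ_i\mu=\mu\circ_n\mu$ for $i<n$. This operad is nonzero in every weight, as it
maps to the associative operad. In each weight exactly one tree avoids all the
$\mu\circ_i\mu$ with $i<n$, so these trees form a Poincar\'e--Birkhoff--Witt basis. Over
any field, an operad with such a basis is Koszul, and so is its dual \cite{Ho}.
\end{proof}

\begin{example}
We have $d_2=4$, $d_3=19$ and $d_4=96$. Up to sign, these are the Euler characteristics
found in \cite[Sec.~3]{MaRe2} right after the gaps. The next value is $d_5=501$. For the
case singled out in \cite{DMR}, we get $d_8=78592$.
\end{example}

\subsection{Consequences}

In this subsection the characteristic is zero. By \eqref{eq:K}, the dimensions of $\cK$
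are counted, by arity, by the series
\[
\kappa(t)=g_\cP(t)-g_\cP(t)^n+g_\cP(t)^{2n-1}-t=t^{2n-1}K(t^m),
\]
which Theorem~\ref{th:series} determines completely.

\begin{corollary}\label{cor:GK}
The Ginzburg--Kapranov equation fails for $\pAss^n_0$ for every $n\ge2$. More precisely,
\[
g_\cP(g_{\cP^{\ac}}(t))=t+d_n\,t^{n^2+n-1}+O(t^{n^2+n}).
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:lowest}, the series $g_{\cP^{\ac}}(g_\cP(t))=t+\kappa(t)$ has
this form. The composite in the other order is its conjugate by $g_\cP(t)=t+O(t^2)$, so
it has the same lowest nonlinear term.
\end{proof}

Let $\tAss^n_d$ be the operad generated by an $n$-ary operation $\nu$ of degree $d$
subject to $\nu\circ_i\nu=\nu\circ_j\nu$ for all $i,j$.

\begin{corollary}\label{cor:dual}
Let $X=t+O(t^2)$ be the power series defined by $X=t+\sigma\kappa(X)$. Then
\[
\sum_{i,N}\dim H_i(\Omega)(N)\,\sigma^it^N=g_\cP(X).
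\]
For odd $d$ and $r\ge1$, the coefficient of $\sigma^it^{rm+1}$ in this series is the
number of generators of weight $r$ and degree $r(d+1)-1-i$ in the minimal model of
$\tAss^n_d$.
\end{corollary}

\begin{proof}
The series $X$ counts $\cT(\cK)$, so the first claim is
Proposition~\ref{prop:homology}. The linear dual of $\cP^{\ac}$ is $\tAss^n_{-1}$.
Hence, up to regrading, the linear dual of $\Omega$ is the bar construction of
$\tAss^n_d$. A tree of weight $r$ with $i$ vertices labelled $\xi$ has $r-i$ vertices,
so it has degree $rd+r-i$ in that bar construction. Desuspending gives the second claim.
\end{proof}

\begin{example}
For $n=2$, the operad $\cP$ governs anti-associative algebras and is the operadic
desuspension of $\tAss^2_1$ \cite{MaRe2}. So the number of generators of weight $r$ and
degree $r-1-i$ of its minimal model is the coefficient of $\sigma^it^{r+1}$ in
$X+X^2+X^3$, where
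\[
X=t+\sigma\,(4X^5+6X^6+6X^7+3X^8+X^9).
\]
The generators of weight at most $4$ were found in \cite{MaRe1}.
\end{example}

We end the section by showing that the minimal model of $\cP$ is never finitely
generated. The argument is independent of Theorems~\ref{th:series} and~\ref{th:gap}.

\begin{proposition}
The minimal model of $\pAss^n_0$ has generators in every degree $d\ge0$.
\end{proposition}

\begin{proof}
In the free $\cP$-algebra on one generator $a$, let $b=\mu(a,\dots,a)$, and let $D$ be
the derivation with $Da=b$. Then $Db=0$ by \eqref{eq:rel}, so
$0=D^nb=n!\,\mu(b,\dots,b)$. Thus $\mu(\mu,\dots,\mu)=0$ in $\cP$. Every tree $f$ of
positive weight has a vertex all of whose inputs are leaves, so $f(\mu,\dots,\mu)=0$.

Take a minimal resolution of $\cI$ by free right modules $\cV_d\circ\cP$. Comparing it
with the bar resolution \cite[Sec.~6.5]{LoVa}, we see that $\cV_{d+1}\cong\cE_d$. If $d$
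is the least degree with $\cE_d=0$, then $d\ge1$, $\cV_d\ne0$, and the differential is
injective on $\cV_d\circ\cP$. Let $0\ne e\in\cV_d(N)$. By minimality, each term in the
image of $e$ involves a tree of positive weight. So the nonzero element
$e(\mu,\dots,\mu)$ maps to zero, a contradiction.
\end{proof}

\section{The inverse series has positive coefficients for all $n\ge8$}
\label{sec:positive}

The compositional inverse of $t-t^n+t^{2n-1}$ has a negative coefficient when $n\le7$
\cite{MaRe1}, and the computations in \cite{MaRe2} suggested that it has none when
$n\ge8$. The case $n=8$ is proved in \cite{DMR} with Zeilberger's algorithm; that paper
also refers to a saddle point approach due to Speyer. We treat all $n\ge8$ at once. Thus
in this whole range the failure found in Corollary~\ref{cor:GK} cannot be seen from the
signs of the inverse series.

\begin{theorem}\label{th:positive}
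For $n\ge8$, the compositional inverse of $t-t^n+t^{2n-1}$ is
$\sum_{r\ge0}a_rt^{r(n-1)+1}$ with all $a_r>0$.
\end{theorem}

The coefficients are values of Gegenbauer polynomials at $1/2$, and the proof is the
classical way of bounding the zeros of orthogonal polynomials through their recurrence.

\begin{proof}
By Lagrange inversion \cite[Sec.~5.4]{St}, the coefficient of $t^\lambda$ in the inverse
is
\[
\frac1\lambda\,[u^{\lambda-1}](1-u^m+u^{2m})^{-\lambda}.
\]
It vanishes unless $\lambda=rm+1$, and $a_0=1$. Fix $r\ge1$ and $\lambda=rm+1$, and write
$f(v)=(1-v+v^2)^{-\lambda}=\sum_kc_kv^k$, so that $a_r=c_r/\lambda$. The equation
$(1-v+v^2)f'=\lambda(1-2v)f$ gives
\[
(k+1)c_{k+1}=(k+\lambda)c_k-(k+2\lambda-1)c_{k-1}.
\]
Define $e_k$ by $c_k=\binom{\lambda+k-1}{k}e_k$. Then $e_0=e_1=1$ and
\[
e_{k+1}=e_k-\beta_ke_{k-1},\qquad
\beta_k=1-\frac{\lambda}{\lambda+k}\cdot\frac{\lambda-1}{\lambda-1+k}.
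\]
For $1\le k\le r$ we have $\lambda-1\ge7k$, so both fractions are at least $7/8$, and
$\beta_k\le15/64<1/4$. If $e_k\ge e_{k-1}/2>0$, it follows that
$e_{k+1}\ge e_k-e_{k-1}/4\ge e_k/2$. By induction $e_r>0$, and so $a_r>0$.
\end{proof}

\end{document}
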